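\documentclass[10pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\p}{\partial}
\newcommand{\lag}{\langle}
\newcommand{\rag}{\rangle}
\newcommand{\HH}{\mathcal H}
\newcommand{\CC}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem*{mta}{Main Theorem A}
\newtheorem*{mtb}{Main Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{asI}{Assumption I}
\newtheorem*{asII}{Assumption II}
\numberwithin{equation}{section}

\title{On the small-time bilinear control of a nonlinear heat equation:\\ an elementary proof of global approximate and exact controllability}
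\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Duca, Pozzoli and Urbani proved that a nonlinear heat equation on $\T^d$, driven by finitely many bilinear controls, is approximately controllable in small time between states of equal sign. For $d=1$ they also steered every positive state exactly to the ground state. We give a short, self-contained proof of both theorems. The constant potential removes the nonlinearity from the approximate problem, and the limit behind the saturation method becomes a Gaussian integral. Exact controllability then follows from Lagrange interpolation and a single time iteration. We use neither energy estimates nor the null controllability of the linearized equation, and the second theorem no longer needs any restriction on the sign or the parity of the nonlinearity.
\end{abstract}

\section{Introduction}

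This paper concerns the Nonlinear Heat Equation
\begin{equation}\label{NHE}\tag{NHE}
\begin{cases}
\p_t\psi=\Delta\psi-\kappa\psi^{p+1}+\lag u(t),Q(x)\rag\psi, & x\in\T^d=\R^d/2\pi\Z^d,\ t>0,\\
\psi(0,\cdot)=\psi_0,
\end{cases}
\end{equation}
with $d\in\N^*$, $p\in\N=\{0,1,\dots\}$ and $\kappa\in\R$. The bounded real potentials $Q=(Q_1,\dots,Q_q,\mu_1,\mu_2)$ are given, and only their intensities $u(t)\in\R^{q+2}$ can be chosen. We write $\psi(t;\psi_0,u)$ for the mild solution. Every statement about $\psi(t;\psi_0,u)$ includes its existence on $[0,t]$.

Our purpose is to give a simpler proof of the two main theorems of Duca, Pozzoli and Urbani \cite{DPU}, which we recall next.

\subsection{Global approximate controllability on the $d$-dimensional torus}

Let $e_1,\dots,e_d$ be the canonical basis of $\Z^d$, let $\one=(1,\dots,1)$, and put
\[
\HH_0={\rm span}_\R\{Q_1,\dots,Q_q\},\qquad \mathcal K=\{e_1,\dots,e_{d-1},\one\}.
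\]

\begin{asI}
The functions $Q_1,\dots,Q_q$ are smooth, and $\HH_0$ contains $1$, $\cos\lag k,x\rag$ and $\sin\lag k,x\rag$ for all $k\in\mathcal K$.
\end{asI}

\begin{mta}
Let Assumption I hold, and let $s>d/2$ be an integer. Fix $\psi_0,\psi_1\in H^s(\T^d,\R)$ and $\epsilon,T>0$.
\begin{itemize}
\item[(i)] If $\sign\psi_0=\sign\psi_1$, then $\|\psi(\tau;\psi_0,u)-\psi_1\|_{L^2}<\epsilon$ for some $\tau\in(0,T]$ and some control $u$.
\item[(ii)] If $\psi_0,\psi_1$ are both positive or both negative, then $\|\psi(T;\psi_0,u)-\psi_1\|_{H^s}<\epsilon$ for some control $u$.
\end{itemize}
In both cases $u$ is piecewise constant and of the form $(u_1,\dots,u_q,0,0)$.
\end{mta}

The proof in \cite{DPU} establishes a limit of conjugated dynamics for the nonlinear flow, by energy estimates on regularized data and a continuation argument. It iterates this limit by means of stability estimates, and concludes with a density criterion from \cite{DN}. We keep the saturation strategy and simplify it in three ways.
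\begin{itemize}
\item The nonlinearity is removed at the outset. Adding $-n$ to the potential during the first half of the time, and $+n$ during the second half, has no effect on the final state of the linear equation. As $n\to\infty$, it suppresses the nonlinear term.
\item For the linear equation, the limit of conjugated dynamics is dominated convergence in a Gaussian integral.
\item Saturation then involves only bounded linear operators, and one trigonometric identity yields all Fourier modes.
\end{itemize}

\subsection{Global exact controllability to the ground state solution for the $1$-dimensional problem}

Let $d=1$. The operator $-\p_x^2$ has eigenvalues $\lambda_k=k^2$, $k\in\N$, and orthonormal eigenfunctions
\[
\Phi=c_0=\frac1{\sqrt{2\pi}},\qquad c_k=\frac{\cos kx}{\sqrt\pi},\qquad s_k=\frac{\sin kx}{\sqrt\pi}\qquad(k\ge1).
\]

\begin{asII}
We have $Q_1=1$ and $\mu_1,\mu_2\in H^3(\T,\R)$, with $\lag\mu_1,c_0\rag_{L^2}\ne0$ and $\lag\mu_2,c_0\rag_{L^2}=0$. Moreover, there are $b_1,b_2,q_1,q_2>0$ such that, for all $k\geq1$,
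\[
\lag\mu_1,s_k\rag_{L^2}=\lag\mu_2,c_k\rag_{L^2}=0,\qquad
|\lag\mu_1,c_k\rag_{L^2}|\ge b_1\lambda_k^{-q_1},\qquad
|\lag\mu_2,s_k\rag_{L^2}|\ge b_2\lambda_k^{-q_2}.
\]
\end{asII}

\begin{mtb}
Let $d=1$, and let Assumptions I and II hold. Fix $T>0$, $\psi_0\in H^3(\T,\R)$, and a constant $\omega\in\R$ such that $\omega\psi_0>0$ on $\T$. Then there is $u\in L^\infty((0,T),\R^{q+2})$ such that $\psi(\cdot\,;\psi_0,u)\in C([0,T],H^3)$ and
\[
\psi(T;\psi_0,u)=\omega.
\]
In particular, $\Phi$ is reached from every positive state, and $-\Phi$ from every negative state.
\end{mtb}

In \cite{DPU} this is stated for $\omega=\pm\Phi$, $\kappa\ge0$ and $p$ even, with controls in $L^2$. The conditions on $\kappa$ and $p$ provide global well-posedness, which we do not need.

By Main Theorem A, the problem is local near $\omega$. The usual approach first proves that the linearized equation is null controllable with cost $e^{C/T}$, and then transfers this property to the nonlinear equation. We bypass null controllability. Linearization creates a quadratic error in any case, so it suffices to bring the linearized state down to the size of that error. To do so we cancel $N$ frequencies and let diffusion damp the others. A cost as crude as $N^{CN}$ is acceptable, and Lagrange's formula provides it.

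The price is quantitative. For small $T$, our local argument works in a ball of radius $e^{-C/T^4}$, whereas \cite[Theorem 4.3]{DPU} states a radius $e^{-C/T}$ and controls in $H^1$. That auxiliary statement is not part of either main theorem, and we do not reprove it.

\subsection*{Some references}

The saturation method is due to Agrachev and Sarychev \cite{AS}. Duca and Nersesyan \cite{DN} adapted it to bilinear controls, and our trigonometric identity is a compact form of the computations behind their density criterion. From \cite{DPU} we take the form of the conjugated limit for the heat equation, the passage through a constant state in part (ii), and the deduction of Theorem B from Theorem A and a local result. The nonlinear term is also damped in \cite{DPU}, inside each conjugation, by taking a non-negative exponent. The use of reachable operators, which are stable under products and strong limits, follows Beauchard and Pozzoli \cite{BP}. Conjugating the heat semigroup by exponential weights is a classical device, see \cite{Dav}.

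For the local problem, \cite{DPU} combines the moment method of Fattorini and Russell \cite{FR} with the iteration of Alabau-Boussouira, Cannarsa and Urbani \cite{ACU}. For fourth-order equations, Majumdar and Mondal \cite{MM} combine the moment method with the source term method of Liu, Takahashi and Tucsnak \cite{LTT}.

The closest work to our Section \ref{sec:exact}, and the simplest earlier treatment that we know, is that of Marbach \cite{Mar}. He estimates finite moment problems through a Vandermonde matrix \cite[Section 1.3]{Mar}, and Lemma \ref{lem:moments} below is a cruder version of that estimate. He passes to null controllability by the iteration of Lebeau and Robbiano \cite{LR}. A second iteration takes him from linear null controllability to nonlinear equations, including a bilinear heat equation \cite[Section 3.3.3]{Mar}. Here the two iterations are replaced by one, and the fine Vandermonde bound becomes unnecessary. The idea of running a low-frequency iteration directly on a nonlinear equation appears, with feedback laws and distributed controls, in the work of Xiang \cite{Xia}. None of these results is used in our proofs.

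\subsection*{Scheme of the work}

Section \ref{sec:prelim} treats well-posedness, the reduction to the linear equation and two small-time limits. Main Theorem A is proved in Section \ref{sec:approx}, and Main Theorem B in Section \ref{sec:exact}.

\section{Preliminaries}\label{sec:prelim}

Put $X=H^s(\T^d,\R)$, where $s>d/2$ is an integer. We use three standard facts \cite[Chapter 13]{Tay}: $X$ embeds in $C^0(\T^d)$, it is an algebra, and $\log f\in X$ whenever $f\in X$ is positive. We take for $\|\cdot\|$ a multiple of the usual Fourier norm such that $\|fg\|\le\|f\|\,\|g\|$. Then $e^gf$ depends continuously on $(f,g)\in X^2$, and $\|e^gf\|\le e^{\|g\|}\|f\|$. Translations are isometries of $X$, the operators $e^{t\Delta}$ are contractions, and both families are strongly continuous. We identify a function with the operator of multiplication by it.

\subsection{Well-posedness}

Fix $T>0$. A \emph{solution with data} $(f,V,b)\in X\times L^1((0,T),X)\times L^1(0,T)$ is a function $\psi\in C([0,T],X)$ such that
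\begin{equation}\label{mild}
\psi(t)=e^{t\Delta}f+\int_0^te^{(t-r)\Delta}\big(V(r)\psi(r)-b(r)\psi(r)^{p+1}\big)\,dr,\qquad 0\le t\le T.
\end{equation}
Equivalently, $\psi(0)=f$, the Fourier coefficients of $\psi$ are absolutely continuous, and $\p_t\psi=\Delta\psi+V\psi-b\psi^{p+1}$ holds coefficient by coefficient. Equation \eqref{NHE} has data $(\psi_0,\lag u,Q\rag,\kappa)$.

\begin{proposition}\label{prop:wp}
Solutions of \eqref{mild} are unique. The set of data for which a solution exists is open and contains all data with $b=0$. On this set, $\psi\in C([0,T],X)$ is a $C^\infty$ function of the data.
\end{proposition}

\begin{proof}
For $W\in L^1((0,T),X)$, define an operator on $C([0,T],X)$ by $(K_W\xi)(t)=\int_0^te^{(t-r)\Delta}W(r)\xi(r)\,dr$. Since $\|K_W^n\|\le\|W\|_{L^1}^n/n!$, the operator $I-K_W$ has the bounded inverse $\sum_{n\ge0}K_W^n$. Taking $W=V$ solves the case $b=0$. The difference of two solutions $\psi,\tilde\psi$ lies in the kernel of $I-K_W$ for $W=V-b\sum_{j=0}^p\psi^j\tilde\psi^{p-j}$, so it vanishes. Finally, the difference of the two sides of \eqref{mild} is a continuous polynomial in $(\psi,f,V,b)$. Its derivative in $\psi$ is $I-K_W$ with $W=V-(p+1)b\psi^p$, so the implicit function theorem gives the remaining claims.
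\end{proof}

\subsection{Reduction to the linear equation}

A \emph{propagator of duration $\tau$} is a bounded operator on $X$ of the form
\[
U=e^{t_m(\Delta+V_m)}\cdots e^{t_1(\Delta+V_1)},\qquad V_j\in\HH_0,\quad t_j>0,\quad t_1+\dots+t_m=\tau.
\]
Thus $Uf$ is the value at time $\tau$ of the solution with data $(f,V,0)$, where $V$ is a step function with values in $\HH_0$.

\begin{proposition}\label{prop:lin}
Let Assumption I hold, let $U$ be a propagator of duration $\tau$, and let $\psi_0\in X$. Then $U\psi_0$ is a limit in $X$ of states $\psi(\tau;\psi_0,u)$ with $u=(u_1,\dots,u_q,0,0)$ piecewise constant.
\end{proposition}

\begin{proof}
Let $V$ be the step function associated with $U$. If $p=0$, choose $u$ with $\lag u,Q\rag=V+\kappa$. If $p\ge1$, put
\[
a_n(t)=e^{-n\min\{t,\,\tau-t\}},\qquad 0\le t\le\tau.
\]
Then $\kappa a_n^p\to0$ in $L^1(0,\tau)$. By Proposition \ref{prop:wp}, the solution $\phi_n$ with data $(\psi_0,V,\kappa a_n^p)$ exists for large $n$, and $\phi_n(\tau)\to U\psi_0$. The function $\psi=a_n\phi_n$ satisfies
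\[
\p_t\psi=\Delta\psi-\kappa\psi^{p+1}+(V+a_n'/a_n)\psi,\qquad\psi(0)=\psi_0,\qquad\psi(\tau)=\phi_n(\tau).
\]
This is \eqref{NHE} with a control of the required form, because $a_n'/a_n=\mp n$ and $1\in\HH_0$.
\end{proof}

\subsection{Small-time limit of conjugated dynamics}

\begin{proposition}\label{prop:limits}
Let $f\in X$ and $\varphi\in C^\infty(\T^d,\R)$. As $\delta\to0^+$, we have in $X$
\[
{\rm(a)}\quad e^{\delta\Delta+\varphi}f\to e^\varphi f,\qquad\qquad
{\rm(b)}\quad e^{\varphi/\delta}e^{\delta^2\Delta}e^{-\varphi/\delta}f\to e^{|\nabla\varphi|^2}f.
\]
\end{proposition}

\begin{proof}
(a) After a rescaling of time, the series in the proof of Proposition \ref{prop:wp} reads
\[
e^{\delta\Delta+\varphi}f=\sum_{n\ge0}\int_{0<t_1<\dots<t_n<1}e^{(1-t_n)\delta\Delta}\varphi\cdots\varphi\, e^{(t_2-t_1)\delta\Delta}\varphi\, e^{t_1\delta\Delta}f\,dt_1\cdots dt_n.
\]
The $n$-th integrand has norm at most $\|\varphi\|^n\|f\|$ and tends to $\varphi^nf$. Its domain has volume $1/n!$, so dominated convergence applies.

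(b) Let $G(y)=(4\pi)^{-d/2}e^{-|y|^2/4}$. Since $e^{\delta^2\Delta}f=\int_{\R^d}G(y)f(\cdot+\delta y)\,dy$, we have
\[
e^{\varphi/\delta}e^{\delta^2\Delta}e^{-\varphi/\delta}f=\int_{\R^d}G(y)\,e^{g_{\delta,y}}f(\cdot+\delta y)\,dy,\qquad
g_{\delta,y}=\frac{\varphi-\varphi(\cdot+\delta y)}\delta=-\int_0^1\lag y,\nabla\varphi(\cdot+r\delta y)\rag\,dr.
\]
The last expression shows that $\|g_{\delta,y}\|\le C|y|$ and that $g_{\delta,y}\to-\lag y,\nabla\varphi\rag$ in $X$. The integrand therefore has norm at most $G(y)e^{C|y|}\|f\|$. By dominated convergence, the integral tends to $f\int_{\R^d}G(y)e^{-\lag y,\nabla\varphi\rag}dy=e^{|\nabla\varphi|^2}f$.
\end{proof}

\section{Small-time approximate controllability}\label{sec:approx}

\subsection{An intermediate controllability result}

A bounded operator $A$ on $X$ is \emph{$T$-reachable} if, for all $f\in X$ and $\epsilon>0$, some propagator $U$ of duration at most $T$ satisfies $\|Uf-Af\|<\epsilon$. A strong limit of $T$-reachable operators is clearly $T$-reachable. Moreover, if $A$ is $T$-reachable and $A'$ is $T'$-reachable, then $A'A$ is $(T+T')$-reachable. Indeed, choose first $U'$ and then $U$ so that both terms are small in
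\[
\|U'Uf-A'Af\|\le\|U'Af-A'Af\|+\|U'\|\,\|Uf-Af\|.
\]

\begin{proposition}\label{prop:sat}
Under Assumption I, the operator $e^\varphi$ is $T$-reachable for all $\varphi\in X$ and $T>0$.
\end{proposition}

\begin{proof}
{\bf (1) Stability properties.} Let $\CC$ be the set of $\varphi\in X$ such that $e^\varphi$ is $T$-reachable for all $T>0$. By the two observations above, $\CC$ is closed and stable under addition. It contains $\HH_0$ by Proposition \ref{prop:limits}(a), since $e^{\delta\Delta+\varphi}=e^{\delta(\Delta+\varphi/\delta)}$ is a propagator of duration $\delta$ when $\varphi\in\HH_0$. Furthermore,
\begin{equation}\label{square}
\varphi\in C^\infty(\T^d,\R),\quad\R\varphi\subset\CC\qquad\Longrightarrow\qquad|\nabla\varphi|^2\in\CC.
\end{equation}
Indeed, $e^{\varphi/\delta}e^{\delta^2\Delta}e^{-\varphi/\delta}$ is then $T$-reachable whenever $\delta^2<T$, and Proposition \ref{prop:limits}(b) applies.

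\smallskip\noindent
{\bf (2) Adding frequencies.} Put $E_k=\{\re(\alpha e^{i\lag k,x\rag}):\alpha\in\C\}$ and $\Lambda=\{k\in\Z^d:E_k\subset\CC\}$. The set $\Lambda$ is symmetric and contains $\{0\}\cup\mathcal K$. We claim that
\begin{equation}\label{add}
k,l\in\Lambda,\quad\lag k,l\rag\ne0\qquad\Longrightarrow\qquad k+l\in\Lambda.
\end{equation}
For $\alpha\in\C$, let $F=\alpha e^{i\lag k,x\rag}+e^{-i\lag l,x\rag}$. Both $\re F$ and $\im F$ belong to the vector space $E_k+E_l\subset\CC$. By \eqref{square}, $\CC$ contains
\[
|\nabla\re F|^2+|\nabla\im F|^2=|\alpha|^2|k|^2+|l|^2-2\lag k,l\rag\re\big(\alpha e^{i\lag k+l,x\rag}\big).
\]
Since $\CC$ contains all constants and $\alpha$ is arbitrary, \eqref{add} follows.

\smallskip\noindent
{\bf (3) Conclusion.} By \eqref{add}, $\Lambda$ contains all integer multiples of the elements of $\mathcal K$. Let $k\in\Z^d$ with $k_d\ne0$. Starting from $k_d\one$, add successively the vectors $(k_j-k_d)e_j$, $j<d$, omitting those that vanish. Each addition is allowed by \eqref{add}, the scalar product being $k_d(k_j-k_d)$. Hence $k\in\Lambda$. If $k_d=0$, apply \eqref{add} to $k+m\one$ and $-m\one$ for a large integer $m$. Thus $\Lambda=\Z^d$. The closed set $\CC$ contains all trigonometric polynomials, so $\CC=X$.
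\end{proof}

\subsection{Small-time global approximate controllability}

\begin{proof}[Proof of Main Theorem A]
By Proposition \ref{prop:lin}, it suffices to find a propagator $U$ such that $U\psi_0$ is close to $\psi_1$. Its duration must be at most $T$ in (i), and equal to $T$ in (ii).

(i) For $\eta>0$, put $\varphi_\eta=\frac12\log(\psi_1^2+\eta)-\frac12\log(\psi_0^2+\eta)\in X$. As $\eta\to0$,
\[
e^{\varphi_\eta}\psi_0=\sqrt{\psi_1^2+\eta}\ \frac{\psi_0}{\sqrt{\psi_0^2+\eta}}\longrightarrow|\psi_1|\sign\psi_0=\psi_1
\]
pointwise and boundedly, hence in $L^2$. Fix a small $\eta$ and apply Proposition \ref{prop:sat} to $\varphi_\eta$.

(ii) Let $\sigma=\pm1$ be the common sign. Then $\psi_1=e^{\log|\psi_1|}\sigma$ and $\sigma=e^{-\log|\psi_0|}\psi_0$. Proposition \ref{prop:sat} gives first $U_1$ and then $U_0$, each of duration at most $T/3$, such that $\|U_1\sigma-\psi_1\|$ and $\|U_1\|\,\|U_0\psi_0-\sigma\|$ are as small as we wish. Choose $t$ so that $U=U_1e^{t\Delta}U_0$ has duration $T$. Since $e^{t\Delta}$ is a contraction that fixes $\sigma$,
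\[
\|U\psi_0-\psi_1\|\le\|U_1\sigma-\psi_1\|+\|U_1\|\,\|U_0\psi_0-\sigma\|.\qedhere
\]
\end{proof}

\begin{remark}
Step (1) of Proposition \ref{prop:sat} requires only that the $Q_j$ be smooth. By induction, it shows that $\CC$ contains the saturation spaces $\HH_j$ of \cite[Section 3.1]{DPU}. Our proofs therefore also apply when Assumption I is replaced by the hypothesis of \cite[Theorem 3.3]{DPU}: the $Q_j$ are smooth, $1\in\HH_0$, and $\bigcup_j\HH_j$ is dense in $X$.
\end{remark}

\section{Exact controllability to the ground state solution}\label{sec:exact}

In this section $d=1$, $X=H^3(\T,\R)$, and Assumption II holds.

\subsection{Control of the linearized system}

\begin{lemma}\label{lem:moments}
Let $N\ge1$ and $m_0,\dots,m_N\in\R$. There is a step function $v:[0,\infty)\to\R$, vanishing on $[2/N,\infty)$, such that
\[
\int_0^\infty e^{k^2t}v(t)\,dt=m_k\quad(0\le k\le N),\qquad\qquad\sup|v|\le(2N)^{2N+2}\sum_{k=0}^N|m_k|.
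\]
\end{lemma}

\begin{proof}
Put $h=N^{-2}$, $z_k=e^{k^2h}$ and $w_k=\int_0^he^{k^2t}dt$ for $0\le k\le N$. Then $1\le z_k\le3$, $w_k\ge h$, and $|z_k-z_l|\ge h$ for $k\ne l$. Consider the Lagrange polynomial
\[
P(z)=\sum_{k=0}^N\frac{m_k}{w_k}\prod_{l\ne k}\frac{z-z_l}{z_k-z_l}=\sum_{j=0}^Na_jz^j.
\]
Let $v=a_j$ on $[jh,(j+1)h)$ for $0\le j\le N$, and $v=0$ from time $(N+1)h\le2/N$ onwards. Then $\int_0^\infty e^{k^2t}v\,dt=w_kP(z_k)=m_k$. The coefficients of $\prod_{l\ne k}(z-z_l)$ are bounded in modulus by $\prod_{l\ne k}(1+z_l)\le4^N$. Hence $|a_j|\le4^Nh^{-N-1}\sum_k|m_k|$.
\end{proof}

\begin{proposition}\label{prop:linear}
There is $C>0$ such that the following holds with $M_n=n^{Cn^3}$. For every integer $n\ge2$ and every $y\in X$, there are step functions $v_1,v_2$ for which the solution of
\begin{equation}\label{zeta}
\p_t\zeta=\p_x^2\zeta+v_1(t)\mu_1+v_2(t)\mu_2,\qquad\zeta(0)=y,
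\end{equation}
satisfies
\[
\sup_{[0,1]}\big(|v_1|+|v_2|+\|\zeta\|\big)\le M_n\|y\|,\qquad\qquad\|\zeta(2/n^2)\|\le M_ne^{-n^4}\|y\|.
\]
\end{proposition}

\begin{proof}
By the orthogonality relations of Assumption II,
\begin{align*}
e^{k^2t}\lag\zeta(t),c_k\rag_{L^2}&=\lag y,c_k\rag_{L^2}+\lag\mu_1,c_k\rag_{L^2}\int_0^te^{k^2r}v_1(r)\,dr\qquad(k\ge0),\\
e^{k^2t}\lag\zeta(t),s_k\rag_{L^2}&=\lag y,s_k\rag_{L^2}+\lag\mu_2,s_k\rag_{L^2}\int_0^te^{k^2r}v_2(r)\,dr\qquad(k\ge1).
\end{align*}
Apply Lemma \ref{lem:moments} twice with $N=n^3$. For $v_1$, take $m_k=-\lag y,c_k\rag_{L^2}/\lag\mu_1,c_k\rag_{L^2}$. For $v_2$, take $m_0=0$ and $m_k=-\lag y,s_k\rag_{L^2}/\lag\mu_2,s_k\rag_{L^2}$ for $k\ge1$. By Assumption II, these numbers are $O(N^{2\max\{q_1,q_2\}}\|y\|)$. The lemma and Duhamel's formula then give the first estimate.

From time $1/n^2\ge2/N$ onwards, $v_1=v_2=0$ and $\zeta$ has no frequency $k\le N$. Hence
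\[
\|\zeta(2/n^2)\|\le e^{-N^2/n^2}\|\zeta(1/n^2)\|\le e^{-n^4}M_n\|y\|.\qedhere
\]
\end{proof}

\subsection{Proof of Main Theorem B}

\begin{proposition}\label{prop:step}
Let $\omega\in\R\setminus\{0\}$. The following holds for all sufficiently large integers $n$. If $\|\psi_0-\omega\|\le e^{-n^4}$, there is a control $u=(\kappa\omega^p,0,\dots,0,u_{q+1},u_{q+2})$ such that $\psi=\psi(\cdot\,;\psi_0,u)$ satisfies
\[
\|\psi(2/n^2)-\omega\|\le e^{-(n+1)^4},\qquad\qquad\sup_{[0,2/n^2]}\big(|u_{q+1}|+|u_{q+2}|+\|\psi-\omega\|\big)\le\frac1n.
\]
\end{proposition}

\begin{proof}
The constant $\omega$ is the solution on $[0,1]$ with data $(\omega,\kappa\omega^p,\kappa)$. We apply Proposition \ref{prop:wp} and Taylor's formula at these data. If $\rho=\|y\|+\|g\|_{L^1((0,1),X)}$ is small enough, the solution $\psi$ with data $(\omega+y,\kappa\omega^p+g,\kappa)$ exists on $[0,1]$, and
\begin{equation}\label{taylor}
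\sup_{[0,1]}\|\psi-\omega-\xi\|\le C_1\rho^2,\qquad\text{where}\quad\p_t\xi=\p_x^2\xi-\gamma\xi+\omega g,\quad\xi(0)=y,\quad\gamma=p\kappa\omega^p.
\end{equation}
Here and below, the constants $C_j$ do not depend on $n$, $y$ or $g$.

Take $y=\psi_0-\omega$, and let $v_1,v_2,\zeta$ be given by Proposition \ref{prop:linear}. Set
\[
u_{q+j}(t)=\omega^{-1}e^{-\gamma t}v_j(t)\quad(j=1,2),\qquad g=u_{q+1}\mu_1+u_{q+2}\mu_2.
\]
Then $\lag u,Q\rag=\kappa\omega^p+g$ because $Q_1=1$, and $\xi=e^{-\gamma t}\zeta$ by \eqref{zeta}. Since $\log M_n=o(n^4)$, the quantity $\rho\le C_2M_ne^{-n^4}$ tends to $0$. So \eqref{taylor} applies for large $n$ and gives
\[
\|\psi(2/n^2)-\omega\|\le C_3M_n^2e^{-2n^4},\qquad\sup_{[0,1]}\big(|u_{q+1}|+|u_{q+2}|+\|\psi-\omega\|\big)\le C_3M_ne^{-n^4}.
\]
These bounds are $e^{-2n^4+o(n^4)}$ and $e^{-n^4+o(n^4)}$ respectively, which proves the claim.
\end{proof}

\begin{proof}[Proof of Main Theorem B]
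Put $t_n=T-\sum_{j\ge n}2/j^2$. Fix $n_0$ so large that $t_{n_0}>0$ and Proposition \ref{prop:step} holds for all $n\ge n_0$. Main Theorem A(ii), with $s=3$ and $\psi_1=\omega$, gives a piecewise constant control on $[0,t_{n_0}]$ such that $\|\psi(t_{n_0})-\omega\|\le e^{-n_0^4}$. Now apply Proposition \ref{prop:step} successively on the intervals $[t_n,t_{n+1}]$, $n\ge n_0$, whose lengths are $2/n^2$.

This defines a bounded control on $[0,T)$ and a solution such that $\|\psi-\omega\|\le1/n$ on $[t_n,t_{n+1}]$. Setting $\psi(T)=\omega$, we obtain $\psi\in C([0,T],X)$. Formula \eqref{mild} holds for $t<T$, and hence for $t=T$ by continuity.
\end{proof}

\begin{remark}
The lower bounds in Assumption II can be weakened to $|\lag\mu_1,c_k\rag_{L^2}|,\,|\lag\mu_2,s_k\rag_{L^2}|\ge a\,e^{-b\lambda_k^\theta}$, with $a,b>0$ and $0<\theta<1$. Hypotheses of this type are discussed in \cite[Remark 4.7]{DPU}. Choose an integer $m\ge3$ with $m(1-\theta)>1$, take $N=n^m$, and replace the exponent $4$ by $2m-2$ throughout. Then $\log M_n=O(n^m\log n+n^{2\theta m})=o(n^{2m-2})$, and the rest of the proof is unchanged.
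\end{remark}

\begin{thebibliography}{99}

\bibitem{AS} A.~A. Agrachev and A.~V. Sarychev, Navier--Stokes equations: controllability by means of low modes forcing, \emph{J. Math. Fluid Mech.} 7 (2005), 108--152.

\bibitem{ACU} F. Alabau-Boussouira, P. Cannarsa and C. Urbani, Exact controllability to eigensolutions for evolution equations of parabolic type via bilinear control, \emph{NoDEA Nonlinear Differential Equations Appl.} 29 (2022); arXiv:2105.05732.

\bibitem{BP} K. Beauchard and E. Pozzoli, Small-time approximate controllability of bilinear Schr\"odinger equations and diffeomorphisms, \emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire} (2025).

\bibitem{Dav} E.~B. Davies, Explicit constants for Gaussian upper bounds on heat kernels, \emph{Amer. J. Math.} 109 (1987), 319--333.

\bibitem{DN} A. Duca and V. Nersesyan, Bilinear control and growth of Sobolev norms for the nonlinear Schr\"odinger equation, \emph{J. Eur. Math. Soc.} 27 (2025).

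\bibitem{DPU} A. Duca, E. Pozzoli and C. Urbani, On the small-time bilinear control of a nonlinear heat equation: global approximate controllability and exact controllability to trajectories, \emph{J. Math. Pures Appl.} (2025); arXiv:2407.10521. Statement numbers refer to the arXiv version.

\bibitem{FR} H.~O. Fattorini and D.~L. Russell, Exact controllability theorems for linear parabolic equations in one space dimension, \emph{Arch. Rational Mech. Anal.} 43 (1971), 272--292.

\bibitem{LR} G. Lebeau and L. Robbiano, Contr\^ole exact de l'\'equation de la chaleur, \emph{Comm. Partial Differential Equations} 20 (1995), 335--356.

\bibitem{LTT} Y. Liu, T. Takahashi and M. Tucsnak, Single input controllability of a simplified fluid-structure interaction model, \emph{ESAIM Control Optim. Calc. Var.} 19 (2013), 20--42.

\bibitem{MM} S. Majumdar and D. Mondal, Small-time global controllability of a class of bilinear fourth-order parabolic equations, arXiv:2512.23339.

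\bibitem{Mar} F. Marbach, Time-iteration methods for controllability, arXiv:2602.19272.

\bibitem{Tay} M.~E. Taylor, \emph{Partial Differential Equations III: Nonlinear Equations}, 2nd ed., Springer, 2011.

\bibitem{Xia} S. Xiang, Small-time local stabilization of the two-dimensional incompressible Navier--Stokes equations, \emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire} 40 (2023).

\end{thebibliography}

\end{document}
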